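\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Short proofs of small time limit theorems\\ for positive multiplicative free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arizmendi and Hasebe proved that, under a local condition on the $\Sigma$-transform of $\mu$, the density of $(\mu^{\boxtimes t})^{1/t}$ converges locally uniformly to a log Cauchy density as $t\downarrow0$. We give a short proof, based on the equation that defines $\mu^{\boxtimes t}$ and on the connectedness of a slit annulus. The same equation gives their other log free stable limits without the moment method. It also shows that the non-degenerate small time limits on $(0,\infty)$ are exactly the log free stable laws.
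\end{abstract}

\section{Introduction}
\subsection{Background}

This note concerns the behavior near time $0$ of a positive multiplicative free L\'evy process $\{X_t\}_{t\geq0}$ with $X_0=1$. The marginal laws of such a process form a semigroup $\{\mu^{\boxtimes t}\}_{t\geq0}$ and tend to $\delta_1$ as $t\downarrow0$. One therefore looks for functions $a,b\colon(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{problem}
b(t)(X_t)^{a(t)},\qquad t\downarrow0,
\end{equation}
has a non-degenerate limit in law.

This question was raised by Arizmendi and Hasebe \cite{AH18}. Their general theorem \cite[Theorem 4.1]{AH18} gives a condition on $\mu$ under which the density of $(X_t)^{1/t}$ converges to a log Cauchy density. Its proof, the only one we know in the literature, occupies Section 6 of their paper. They extend free and Boolean convolution powers to a class of maps that need not come from measures, and prove a commutation relation between the two powers. They then extend a Bercovici--Pata map to this class and continue a subordination function up to the boundary. In this way the problem is reduced to a Boolean one.

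For several explicit families of processes they also obtained log free stable limits of index $\geq1$, by the asymptotics of moments \cite[Theorem 4.17]{AH18}. They asked which other limits are possible \cite[Problem 4.18]{AH18}.

\subsection{Main results}
The note contains the following.
\begin{enumerate}[\rm(1)]
\item A direct proof of the log Cauchy theorem, including absolute continuity and uniform convergence of densities on compact sets (Theorem \ref{LC}). The hypothesis is slightly weaker than in \cite{AH18}.
\item A proof that every log free stable law is a limit of \eqref{problem} (Corollary \ref{stable}). This contains \cite[Theorem 4.17]{AH18}, and the explicit limit theorems behind that result become first order expansions at a point (Section \ref{sec examples}).
\item A proof that there are no other non-degenerate limits on $(0,\infty)$ (Theorem \ref{all}).
\end{enumerate}
The proof of (1) is complete in Section \ref{sec LC} and does not use (2) or (3). No result of \cite{AH18} is used anywhere. The Boolean and unitary limit theorems of that paper are separate matters and are not treated here.

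All the proofs start from the equation
\[
\eta_t(z)\exp[t\,v(\eta_t(z))]=z,
\]
where $\eta_t$ is the $\eta$-transform of $\mu^{\boxtimes t}$ and $v=\log\Sigma_\mu$. For (1), the only issue is to show that $\eta_t(z)$ is near $1$ when $z$ is near $1$ and $t$ is small, however close $z$ is to the real axis. A connectedness argument does this, and then $v(\eta_t(z))$ may be replaced by a constant.

The equation itself is a standard consequence of the work of Bercovici and Voiculescu \cite{BV93}. Equations of this type were used to study densities in \cite{BB05,HZ14,BWZ}, following Biane's treatment of the additive case \cite{Bia97}. Lemma \ref{arc}, which is needed only for (2) and (3), belongs to that line of work. The local limit theorems of \cite{AWZ14,BWZ} concern free multiplicative convolutions with a non-degenerate weak limit, so they do not cover our situation. The logarithmic coordinate of Section \ref{sec LFS} is an asymptotic counterpart, on the half-line, of the wrapping map of Anshelevich and Arizmendi \cite{AA17}.

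\subsection{Organization of the paper}
Section \ref{sec pre} states the standard facts that we use. Section \ref{sec LC} proves the log Cauchy theorem. Section \ref{sec LFS} deals with the other limit distributions.

\section{Preliminaries}\label{sec pre}
\subsection{Notation}
We write $\C^+$ and $\C^-$ for the open upper and lower half-planes, and $\Omega=\C\setminus[0,\infty)$. Powers and logarithms take their principal values. The push-forward of a measure $\mu$ on $(0,\infty)$ by $x\mapsto x^p$ is denoted by $\mu^p$. The Cauchy transform of a probability measure $\nu$ on $\R$ is $G_\nu(z)=\int(z-x)^{-1}\nu(dx)$, and $F_\nu=1/G_\nu$. ``ID'' stands for ``infinitely divisible''.

\subsection{Multiplicative free convolution on the positive real line}
The $\eta$-transform of a probability measure $\mu$ on $(0,\infty)$ is defined by
\begin{equation}\label{eta}
\frac1{1-\eta_\mu(z)}=\frac1z\,G_\mu\!\left(\frac1z\right)=\int\frac{\mu(dx)}{1-xz},\qquad z\in\Omega .
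\end{equation}
It is analytic, maps each of $\C^+$ and $\C^-$ into itself, and is an increasing bijection of $(-\infty,0)$. The $\Sigma$- and $S$-transforms are given by $\Sigma_\mu(w)=S_\mu(w/(1-w))=\eta_\mu^{-1}(w)/w$ for $w<0$.

\begin{thm}[Bercovici--Voiculescu \cite{BV93}]\label{BV}
The relation $\Sigma_\mu=e^{v_\mu}$ is a bijection between the $\boxtimes$-ID laws $\mu$ on $(0,\infty)$ and the analytic functions $v_\mu$ on $\Omega$ such that $v_\mu(\bar w)=\overline{v_\mu(w)}$ and $\Im v_\mu\geq0$ on $\C^-$. These are the functions
\begin{equation}\label{LK}
v_\mu(w)=\xi-\kappa w+\int_{[0,\infty)}\frac{1+xw}{w-x}\,\tau(dx)
\end{equation}
with $\xi\in\R$, $\kappa\geq0$ and $\tau$ a finite nonnegative measure.
\end{thm}

Given such a $\mu$, we write $v=v_\mu$. The law $\mu^{\boxtimes t}$ is the one corresponding to $tv$, and it tends weakly to $\delta_1$ as $t\downarrow0$. Let $\eta_t$ and $G_t$ be its $\eta$-transform and Cauchy transform. By definition, $H_t(w):=we^{tv(w)}$ is the inverse of $\eta_t$ on $(-\infty,0)$. Since $\eta_t(\Omega)\subset\Omega$, the identity theorem gives $H_t\circ\eta_t={\rm id}$ on $\Omega$, that is,
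\begin{equation}\label{key}
\eta_t(z)=z\exp[-t\,v(\eta_t(z))],\qquad z\in\Omega .
\end{equation}

\subsection{Free convolution and stable distributions}\label{sec stable}
The following facts from \cite{BV93,BP99} are needed only in Section \ref{sec LFS}. The Voiculescu transform $\varphi_\nu(z)=F_\nu^{-1}(z)-z$ is defined on a truncated cone in $\C^+$ that contains $\ii y$ for all large $y$, and it is additive under $\boxplus$. The law $\nu$ is $\boxplus$-ID if and only if $\varphi_\nu$ extends to an analytic map from $\C^+$ to $\C^-\cup\R$.

A non-degenerate law $\nu$ is free stable if and only if, for every $n\in\N$, the law $\nu^{\boxplus n}$ is the image of $\nu$ under an increasing affine map. Its push-forward by $x\mapsto e^x$ is then called \emph{log free stable}. Put
\[
L_\alpha(z)=\frac{z^{1-\alpha}}{1-\alpha}\quad(0<\alpha\leq2,\ \alpha\neq1),\qquad L_1(z)=\log z .
\]
Each $L_\alpha$ maps $\C^\pm$ into $\C^\pm$ and is real on $(0,\infty)$. Up to shifts, the free stable laws are the laws $\nu$ with
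\begin{equation}\label{phi stable}
\varphi_\nu(z)=pL_\alpha(-z)-qL_\alpha(z),\qquad 0<\alpha\leq2,\quad p,q\geq0,\quad p+q>0 .
\end{equation}
This is the usual list, rewritten with the identities $(-z)^{1-\alpha}=-e^{\ii\alpha\pi}z^{1-\alpha}$ and $\log(-z)=\log z-\ii\pi$ on $\C^+$.

\section{Log Cauchy distribution}\label{sec LC}

\begin{thm}\label{LC}
Let $\mu$ be a $\boxtimes$-ID law on $(0,\infty)$. Suppose that
\begin{equation}\label{hyp}
v_\mu(w)\to-\beta+\ii\gamma\qquad\text{as } w\to1,\ w\in\C^-,
\end{equation}
where $\beta\in\R$ and $\gamma>0$. Let $K\subset(0,\infty)$ be compact. Then $(\mu^{\boxtimes t})^{1/t}$ is absolutely continuous on $K$ for all small $t>0$, and
\[
\frac{d(\mu^{\boxtimes t})^{1/t}}{dx}\to\frac{\gamma}{\pi x[(\log x-\beta)^2+\gamma^2]}\qquad\text{as } t\downarrow0,
\]
uniformly on $K$. In particular, $(\mu^{\boxtimes t})^{1/t}$ converges weakly to the log Cauchy law with this density.
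\end{thm}

\begin{rem}
In \cite[Theorem 4.1]{AH18} the function $v_\mu$ is assumed to extend continuously from $\C^-$ to an open interval containing $1$, with $v_\mu(1)=-\beta+\ii\gamma\in\C^+$. That assumption implies \eqref{hyp}.
\end{rem}

\begin{proof}
\emph{Step 1: an a priori bound.} Consider the slit annuli $A_r=\{w\in\Omega:|\log|w||\leq r\}$, which are connected. By \eqref{hyp} and the symmetry $v(\bar w)=\overline{v(w)}$, there are $\delta,M>0$ such that $|v|\leq M$ on $A_{2\delta}$. We claim that
\begin{equation}\label{trap}
\eta_t(A_\delta)\subset A_{2\delta}\qquad\text{for } 0<t<\delta/M .
\end{equation}
The set $E=\{z\in A_\delta:\eta_t(z)\in A_{2\delta}\}$ is closed in $A_\delta$. It is also open in $A_\delta$, because for $z\in E$ equation \eqref{key} gives the strict inequality $|\log|\eta_t(z)||\leq\delta+tM<2\delta$. Finally, it contains the point $-e^{tv(-1)}$, which $\eta_t$ maps to $-1$. Hence $E=A_\delta$.

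\emph{Step 2: rescaling.} Choose $R$ with $K\subset(e^{-R},e^R)$ and let $Q=\{\zeta:|\Re\zeta|<R,\ 0<\Im\zeta<1\}$. The limits below are uniform in $\zeta\in Q$. For small $t$ we have $e^{-t\zeta}\in A_\delta\cap\C^-$. By \eqref{key} and \eqref{trap}, the point $w=\eta_t(e^{-t\zeta})\in\C^-$ satisfies
\[
w=e^{-t(\zeta+v(w))},\qquad|v(w)|\leq M .
\]
Thus $w\to1$ as $t\downarrow0$, so that $v(w)\to-\beta+\ii\gamma$, and therefore
\begin{equation}\label{expansion}
\frac{1-w}{t}=\zeta-\beta+\ii\gamma+o(1).
\end{equation}
Since $|\zeta-\beta+\ii\gamma|\geq\gamma$, we may take reciprocals. By \eqref{eta},
\begin{equation}\label{G}
te^{t\zeta}G_t(e^{t\zeta})=\frac1{\zeta-\beta+\ii\gamma}+o(1).
\end{equation}

\emph{Step 3: Stieltjes inversion.} For each small $t$, \eqref{G} shows that $G_t$ is bounded on the annular sector $e^{tQ}$, which borders the interval $(e^{-tR},e^{tR})$ from above. So $\mu^{\boxtimes t}$ is absolutely continuous on this interval, with density $f_t(u)=\limsup_{y\downarrow0}[-\pi^{-1}\Im G_t(u+\ii y)]$. Letting $\zeta\to\log x$ in \eqref{G}, we obtain
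\[
\frac{d(\mu^{\boxtimes t})^{1/t}}{dx}=tx^{t-1}f_t(x^t)=-\frac1{\pi x}\Im\frac1{\log x-\beta+\ii\gamma}+o(1)
\]
uniformly on $K$, which is the asserted limit. Weak convergence follows because $K$ is arbitrary and the limit is a probability density.
\end{proof}

\begin{rem}
The upper limit defining $f_t$ is in fact a limit, and $f_t$ is continuous. Indeed, for fixed small $t$, \eqref{expansion} confines $w$ to a compact subset of $\C^-$. The cluster set of $\eta_t$ from below at a point $u\in(e^{-tR},e^{tR})$ is connected and lies in the discrete set $\{w\in\C^-:H_t(w)=u\}$. It is therefore a single point, so $\eta_t$ extends continuously to the interval.
\end{rem}

\section{Log free stable distributions}\label{sec LFS}

\subsection{A criterion for convergence}
Let $\mu$ be $\boxtimes$-ID on $(0,\infty)$ and let $X_t$ have law $\mu^{\boxtimes t}$. We abbreviate $a=a(t)$ and $b=b(t)$. Let $\nu_t$ be the law of $Y_t=a\log X_t+\log b$, the logarithm of \eqref{problem}. The role of its Voiculescu transform will be played by
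\[
\varphi_t(z)=\log b-ta\,v(e^{-z/a}),\qquad 0<\Im z<2\pi a .
\]

The function $k(u)=(1-e^{-u})^{-1}-u^{-1}$ is bounded on the strip $|\Im u|\leq\pi$. Hence \eqref{eta} gives
\begin{equation}\label{compare}
\frac1{a\,[1-\eta_t(b^{1/a}e^{-z/a})]}=\bE\left[\frac1{a\,(1-e^{-(z-Y_t)/a})}\right]=G_{\nu_t}(z)+O(1/a)
\end{equation}
for $0<\Im z\leq\pi a$, with an absolute implied constant.

The next lemma evaluates $\eta_t$ at certain points. It is a special case of the known description of the range of $\eta_t$ (see \cite{HZ14} and \cite[Section 2]{BWZ}), and we include the proof.

\begin{lem}\label{arc}
If $0<\theta<\pi$ and $t\Im v(e^{-\ii\theta})<\theta$, then $\eta_t(H_t(e^{-\ii\theta}))=e^{-\ii\theta}$.
\end{lem}
\begin{proof}
By \eqref{LK},
\[
\frac{\Im v(e^{-\ii s})}{s}=\frac{\sin s}{s}\left(\kappa+\int\frac{1+x^2}{1-2x\cos s+x^2}\,\tau(dx)\right)
\]
is nonnegative and non-increasing on $(0,\pi]$. So for $s\in[\theta,\pi]$ the argument $-s+t\Im v(e^{-\ii s})$ of $H_t(e^{-\ii s})$ lies in $[-\pi,0)$. Thus $\eta_t\circ H_t$ is analytic in a connected neighborhood of the arc $\{e^{-\ii s}:\theta\leq s\leq\pi\}$. It is the identity on the negative axis near $-1$, and hence on the arc.
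\end{proof}

\begin{thm}\label{criterion}
Suppose that $a(t)\to\infty$ and that $\nu$ is a $\boxplus$-ID law such that $\varphi_t(\ii y)\to\varphi_\nu(\ii y)$ as $t\downarrow0$ for every $y>0$. Then $\nu_t\to\nu$ weakly.
\end{thm}
\begin{proof}
For large $y$, the point $z(y)=\ii y+\varphi_\nu(\ii y)$ lies in $\C^+$ and $G_\nu(z(y))=1/(\ii y)$. Fix such a $y$, and put $z_t=\ii y+\varphi_t(\ii y)$ and $\theta=y/a$. Then $z_t\to z(y)$, and
\[
\Im z_t=a\,[\theta-t\Im v(e^{-\ii\theta})],\qquad b^{1/a}e^{-z_t/a}=H_t(e^{-\ii\theta}).
\]
So Lemma \ref{arc} applies for small $t$, and \eqref{compare} yields
\[
G_{\nu_t}(z_t)=\frac1{a(1-e^{-\ii y/a})}+O(1/a)\to\frac1{\ii y}=G_\nu(z(y)).
\]
Cauchy transforms of probability measures are equicontinuous on compact subsets of $\C^+$, so $G_{\nu_t}(z(y))\to G_\nu(z(y))$. The points $z(y)$ accumulate in $\C^+$. By Vitali's theorem $G_{\nu_t}\to G_\nu$ on $\C^+$, which is equivalent to weak convergence.
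\end{proof}

\begin{cor}\label{stable}
Let $\nu$ be the free stable law \eqref{phi stable}, and suppose that
\begin{equation}\label{asymp}
v_\mu(e^{-\ii y})=-\varphi_\nu(\ii y)+o(y^{1-\alpha})\qquad\text{as } y\downarrow0 .
\end{equation}
Take $a(t)=t^{-1/\alpha}$, with $b(t)=1$ if $\alpha\neq1$ and $b(t)=t^{q-p}$ if $\alpha=1$. Then \eqref{problem} converges in law to $e^Y$, where $Y$ has law $\nu$. Moreover, every log free stable law is a limit of the form \eqref{problem}.
\end{cor}
\begin{proof}
By \eqref{phi stable} we have $\log b+ta\,\varphi_\nu(z/a)=\varphi_\nu(z)$. Since $ta^\alpha=1$, \eqref{asymp} gives $\varphi_t(\ii y)=\varphi_\nu(\ii y)+o(1)$, and Theorem \ref{criterion} applies.

For the last statement, take
\begin{equation}\label{model}
v_\mu(w)=qL_\alpha(1-w)-pL_\alpha(1-1/w).
\end{equation}
If $w\in\C^-$, then $1-w\in\C^+$ and $1-1/w\in\C^-$. If $w<0$, both numbers are positive. So \eqref{model} defines a $\boxtimes$-ID law by Theorem \ref{BV}. It satisfies \eqref{asymp} because $1-e^{\mp\ii y}=\pm\ii y\,(1+O(y))$. Shifts of $\nu$ are obtained by multiplying $b$ by a constant.
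\end{proof}

\subsection{Examples}\label{sec examples}
We now read off the explicit limit theorems of \cite{AH18}. Let $\mathbf F_1$ be a random variable with Voiculescu transform $-\log z$. For $1<\alpha\leq2$, let $\mathbf F_\alpha$ have Voiculescu transform $-(-z)^{1-\alpha}$.

\begin{exa}[{\cite[Theorem 4.9]{AH18}}]\label{Bessel}
The free Bessel law, with $s=1$ and $r>0$ or with $s>1$ and $r\geq1$, has
\[
v_\mu(w)=r\log(1-w)-\log(s+(1-s)w).
\]
The second term vanishes at $w=1$, so \eqref{asymp} holds with $\varphi_\nu(z)=-r\log z$. Hence $t^r(X_t)^{1/t}\to r^{-r}e^{r\mathbf F_1}$ in law.

This limit is the Dykema--Haagerup distribution, that is, the compactly supported law with moments $n^{rn}/\Gamma(2+rn)$. The identification was discovered in \cite[Proposition 4.4]{AH18}, and it can be checked as follows. Put $w=\theta\cot\theta+\ii\theta$. By Biane's formula \cite[Proposition A1.3]{BP99}, the variable $\mathbf F_1$ takes values in $(-\infty,1]$ and has density $-\pi^{-1}\Im(1/w)$ at $x=w-\log w$, $0<\theta<\pi$. As $\theta$ runs over $(-\pi,\pi)$, the point $w$ describes a Hankel contour. So for $\lambda>0$,
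\[
\bE[e^{\lambda\mathbf F_1}]=\frac1{2\pi\ii}\int e^{\lambda w}w^{-\lambda-1}\Big(1-\frac1w\Big)dw=\frac{\lambda^\lambda}{\Gamma(1+\lambda)}-\frac{\lambda^{\lambda+1}}{\Gamma(2+\lambda)}=\frac{\lambda^\lambda}{\Gamma(2+\lambda)} .
\]
Taking $\lambda=rn$ gives the stated moments.
\end{exa}

\begin{exa}[{\cite[Theorems 4.11, 4.12 and Corollary 4.15]{AH18}}]
Let $2\geq\alpha_1>\dots>\alpha_m>1$, let $p_1,\dots,p_m>0$ and $c\geq0$, and take
\[
v_\mu(w)=\sum_{j=1}^mp_j(1-1/w)^{1-\alpha_j}+c\log(-w).
\]
The $j$th term is the logarithm of the $S$-transform $\exp[p_j(-z)^{\alpha_j-1}]$ at $z=w/(1-w)$, and the last term comes from a positive Boolean stable factor. The term $j=1$ dominates near $w=1$, so \eqref{asymp} holds with $\varphi_\nu(z)=-p_1(-z)^{1-\alpha_1}$. Hence $(X_t)^{t^{-1/\alpha_1}}\to\exp(p_1^{1/\alpha_1}\mathbf F_{\alpha_1})$ in law.
\end{exa}

\begin{exa}[{\cite[Corollary 4.16]{AH18}}]
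If $S_\mu(z)=(-z)^p/(1+z)^q$, then $v_\mu$ is \eqref{model} with $\alpha=1$. So the logarithm of $t^{q-p}(X_t)^{1/t}$ converges to the law with Voiculescu transform $-\ii\pi p-(q-p)\log z$. Free and classical convolution with a Cauchy law coincide. For $p<q$, the limit of $t^{q-p}(X_t)^{1/t}$ is therefore the product of a log Cauchy variable and an independent Dykema--Haagerup variable with $r=q-p$.
\end{exa}

\subsection{The set of limit distributions}
The condition in Theorem \ref{criterion} is also necessary.

\begin{prop}\label{converse}
Suppose that $a(t)\to\infty$ and that $\nu_t$ converges weakly to a probability measure $\nu$ on $\R$. Then $\nu$ is $\boxplus$-ID and $\varphi_t\to\varphi_\nu$ on $\C^+$.
\end{prop}
\begin{proof}
The map $z\mapsto e^{-z/a}$ sends the strip $0<\Im z<2\pi a$ conformally onto $\Omega$. So we can define an analytic self-map $W_t$ of this strip by $e^{-W_t(z)/a}=\eta_t(b^{1/a}e^{-z/a})$. It preserves the middle line $\Im z=\pi a$ and each half of the strip. By \eqref{key}, the function $W_t(z)+\varphi_t(W_t(z))-z$ takes values in $2\pi\ii a\Z$. It is real on the middle line, so
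\[
W_t(z)+\varphi_t(W_t(z))=z .
\]

By \eqref{compare} and the boundedness of $k$, we have $1/W_t=G_{\nu_t}+O(1/a)$ for $0<\Im z\leq\pi a$. Hence $W_t\to F_\nu$ locally uniformly on $\C^+$. Let $w$ belong to a truncated cone on which $\varphi_\nu$ is defined. By Hurwitz's theorem there are points $z_t\to F_\nu^{-1}(w)$ with $W_t(z_t)=w$, and so $\varphi_t(w)=z_t-w\to\varphi_\nu(w)$.

Finally, $\Im\varphi_t\leq0$ on the strips $0<\Im z<\pi a$, which exhaust $\C^+$. By Vitali's theorem for maps into a half-plane, $\varphi_t$ converges on $\C^+$ to an analytic extension of $\varphi_\nu$ with values in $\C^-\cup\R$. Thus $\nu$ is $\boxplus$-ID.
\end{proof}

\begin{thm}\label{all}
A non-degenerate probability measure on $(0,\infty)$ is a limit in law of \eqref{problem}, for some $\mu$, $a$ and $b$, if and only if it is log free stable.
\end{thm}
\begin{proof}
One direction is Corollary \ref{stable}. For the other, we use the classical argument by convergence of types. Suppose that $\nu_t\to\nu$ with $\nu$ non-degenerate. Since $\log X_t\to0$ in probability, we must have $a(t)\to\infty$. By Proposition \ref{converse}, $\nu$ is $\boxplus$-ID and $\varphi_t\to\varphi_\nu$.

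Fix $n\in\N$. Replacing $(\mu,a,b)$ by $(\mu^{\boxtimes n},a,b^n)$ replaces $\varphi_t$ by $n\varphi_t$. So, by Theorem \ref{criterion}, the law of $a(t)\log X_{nt}+n\log b(t)$ tends to $\nu^{\boxplus n}$. On the other hand, the law of $a(nt)\log X_{nt}+\log b(nt)$ tends to $\nu$. Both limits are non-degenerate. By the convergence of types theorem \cite[\S10]{GK54}, one is the image of the other under an increasing affine map. Hence $\nu$ is free stable.
\end{proof}

\begin{rem}
Theorem \ref{all} answers \cite[Problem 4.18]{AH18} for limits on $(0,\infty)$. It makes no claim about limit laws with an atom at $0$.
\end{rem}

\end{document}
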